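\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ce}{\mathcal{C}}
\newcommand{\ESR}{\mathrm{ESR}}
\newcommand{\ran}[1]{\mathrm{ran}(#1)}
\newcommand{\crit}[1]{\mathrm{crit}(#1)}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{Exact Structural Reflection by pressing down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bagaria and L\"ucke identified the least cardinal satisfying \emph{Exact
Structural Reflection} for $\Pi_n$-definable classes with the least weakly
parametrically $n$-exact cardinal, and the least one satisfying it for
$\Sigma_{n+1}$-definable classes with the least parametrically $n$-exact
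cardinal. We give one short proof of both theorems, including all of their
equivalent clauses. A single application of reflection yields an elementary
embedding with any prescribed set in its range, and the diagonal argument behind
Fodor's Lemma turns this into parametric exactness.
\end{abstract}
\maketitle

\section{Introduction}

Principles of \emph{Structural Reflection} say that the members of a definable
class of structures receive elementary embeddings from small members of that
class. They characterize supercompact cardinals, $C^{(n)}$-extendible cardinals
and Vop\v{e}nka's Principle (see \cite{Ba:CC,BCMR} and the survey
\cite{BagariaRefl}). Bagaria and L\"ucke \cite{BL} reached the region of huge
cardinals by prescribing the ranks of both structures.\footnote{We work in ZFC.
Languages are countable, with symbols in $V_\omega$, and by the \emph{rank} of a
structure we mean that of its domain. Definitions and numbering follow the
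corrected arXiv version of \cite{BL}.}

\begin{definition}[\cite{BL}]
Let $\kappa<\lambda$ be infinite cardinals. A class $\Ce$ of structures for one
language satisfies $\ESR_\Ce(\kappa,\lambda)$ if each member of $\Ce$ of rank
$\lambda$ receives an elementary embedding from a member of $\Ce$ of rank
$\kappa$.
\end{definition}

For a level $\Gamma$ of the L\'evy hierarchy, $\Gamma$-$\ESR(\kappa,\lambda)$
asserts this of all classes that are $\Gamma$-definable without parameters. In
$\Gamma(V_\kappa)$-$\ESR(\kappa,\lambda)$, parameters from $V_\kappa$ are
allowed. In $\Gamma^{ic}$-$\ESR(\kappa,\lambda)$, only parameter-free classes
closed under isomorphism are considered. When $\lambda$ is omitted, the
principle is asserted for some $\lambda>\kappa$.

Two families of large cardinals correspond to these principles. As usual,
$C^{(n)}$ is the class of ordinals $\theta$ with $V_\theta\prec_{\Sigma_n}V$.
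A set $M$ is \emph{$\Pi_n(P)$-upwards correct} if every $\Pi_n$-statement about
elements of $M\cap P$ that is true in $M$ is true in $V$.

\begin{definition}[\cite{BL}]\label{def:exact}
Let $n>0$ and let $\kappa<\lambda$ be infinite cardinals.
\begin{enumerate}
\item $\kappa$ is \emph{weakly $n$-exact for $\lambda$} if each element of
$V_{\lambda+1}$ lies in the range of some elementary $j:M\to H_\theta$ with
$j(\kappa)=\lambda$, where $M\supseteq V_\kappa\cup\{\kappa\}$ is transitive and
$\Pi_n(V_{\kappa+1})$-upwards correct, and $\theta>\beth_\lambda$ is a cardinal
in $C^{(n-1)}$.
\item $\kappa$ is \emph{$n$-exact for $\lambda$} if each element of
$V_{\lambda+1}$ lies in the range of some elementary $j:X\to H_\theta$ with
$j(\kappa)=\lambda$, where $V_\kappa\cup\{\kappa\}\subseteq X\prec H_\eta$ for a
cardinal $\eta>\beth_\kappa$ in $C^{(n)}$, and $\theta>\lambda$ is a cardinal in
$C^{(n+1)}$.
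\end{enumerate}
In both cases the word \emph{parametrically} is added if the embeddings can be
chosen with $j(\crit{j})=\kappa$, where $\crit{j}$ is the least ordinal moved by
$j$.
\end{definition}

We reprove the two main theorems of \cite{BL}, which appear there as Theorems
1.7 and 1.9.

\begin{theorem}[Bagaria--L\"ucke]\label{thm:Pi}
Let $n>0$. If some cardinal $\kappa$ has one of the following properties, then
each of them has a least instance, and these instances coincide:
\begin{enumerate}
\item $\kappa$ is regular and $\Pi_n^{ic}$-$\ESR(\kappa)$ holds.
\item $\Pi_n$-$\ESR(\kappa)$ holds.
\item $\Pi_n(V_\kappa)$-$\ESR(\kappa)$ holds.
\item $\kappa$ is weakly $n$-exact for some $\lambda>\kappa$.
\item $\kappa$ is weakly parametrically $n$-exact for some $\lambda>\kappa$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Bagaria--L\"ucke]\label{thm:Sigma}
For $n>0$, the same conclusion holds for the following properties:
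\begin{enumerate}
\item $\Sigma_{n+1}$-$\ESR(\kappa)$ holds.
\item $\Sigma_{n+1}(V_\kappa)$-$\ESR(\kappa)$ holds.
\item $\kappa$ is $n$-exact for some $\lambda>\kappa$.
\item $\kappa$ is parametrically $n$-exact for some $\lambda>\kappa$.
\end{enumerate}
\end{theorem}

The substance of both theorems is the passage from reflection to
\emph{parametric} exactness. In \cite{BL}, three families of coding structures
are used to obtain embeddings $j$ from reflection (Lemmas 4.7, 5.4 and 6.4). The
argument then returns from embeddings to reflection, this time at
$j(\crit{j})$, by pulling a hypothetical counterexample back along $j$ and
checking its absoluteness (Lemma 4.11 and Section 7). Three separate minimality
arguments complete the two proofs.

We avoid this return trip. Suppose that no cardinal up to $\kappa$ is
parametrically exact, and gather witnesses to these failures into one function
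$F$. Reflection provides an embedding $j$ with $F$ in its range. The cardinals
$\delta=j(\crit{j})$ and $\rho=j(\delta)$ are in the range as well, hence so is
the witness $F(\delta,\rho)$, and $j$ itself refutes this witness. Since $F$ is
just a set, neither its definability nor the absoluteness of its defining
property plays any role. The argument is the same for $\Pi_n$ and
$\Sigma_{n+1}$, and it applies to every cardinal satisfying reflection, not only
to the least one.

The individual ingredients are known. Proposition \ref{prop:easy} is the
argument of \cite[Propositions 5.2, 5.3 and 6.3]{BL}. Lemma \ref{lem:one} merges
the three codings mentioned above, and uses inaccessibility as in
\cite[Lemma 4.12]{BL}. Choosing all counterexamples in advance is the standard
proof of the pressing-down lemmas of Fodor and Jech (see
\cite[Chapter 8]{Jech}). Letting an embedding refute a counterexample in its own
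range is a device from the theory of small embeddings, which goes back to Magidor
\cite{Mag}; a close instance is in Holy, L\"ucke and Njegomir
\cite[Section 3]{HLN}. Our contribution is to apply these ideas directly to the
failures of parametric exactness. No result of \cite{BL} is assumed.

Exact reflection has since been studied by Aguilera, Bagaria and L\"ucke
\cite{ABL}, for sequences of length $\omega$, and by Hou \cite{Hou}, who answers
several open questions about it. We have seen only the abstract and part of the
table of contents of \cite{Hou}, so our comparison of proofs is with \cite{BL}.

\section{Models and embeddings}

From now on, $n>0$ is fixed and $\Gamma$ is either $\Pi_n$ or $\Sigma_{n+1}$.

We use the following standard facts (see \cite{Ba:CC,Kan}). The class $C^{(n)}$
is unbounded and $\Pi_n$-definable, and each of its elements $\theta$ satisfies
$\theta=\beth_\theta$ and $V_\theta=H_\theta$. Truth of $\Pi_n$-formulas is
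$\Pi_n$-definable. The statements ``$V_\alpha\subseteq x$'', ``$x=V_\alpha$''
and ``$\alpha$ is inaccessible'' are $\Pi_1$. For every uncountable cardinal
$\theta$, the set $H_\theta$ is admissible and $H_\theta\prec_{\Sigma_1}V$.

In particular, if $M$ is transitive and $j:M\to H_\theta$ is elementary, then
both sets compute ranks and satisfaction correctly. So $j$ commutes with the rank
function, and it restricts to an elementary embedding of any structure $A\in M$
into $j(A)$. If $V_\alpha\subseteq M$ and $j$ fixes all ordinals below $\alpha$,
then induction on rank shows that $j$ fixes $V_\alpha$ pointwise.

The next definition puts the two halves of Definition \ref{def:exact} into one
form.

\begin{definition}\label{def:model}
A \emph{$\Gamma$-model at an ordinal $\alpha$} is a transitive set
$M\supseteq V_\alpha\cup\{\alpha\}$ such that:
\begin{itemize}
\item if $\Gamma=\Pi_n$, then $M$ is $\Pi_n(V_{\alpha+1})$-upwards correct;
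\item if $\Gamma=\Sigma_{n+1}$, then for some $\eta\in C^{(n)}$ above $\alpha$
there is an elementary $k:M\to V_\eta$ fixing $V_\alpha\cup\{\alpha\}$
pointwise.
\end{itemize}
Given an infinite cardinal $\lambda>\alpha$, a \emph{$\Gamma$-embedding from
$\alpha$ to $\lambda$} is an elementary $j:M\to H_\theta$ with
$j(\alpha)=\lambda$, where $M$ is a $\Gamma$-model at $\alpha$ and
$\theta>\beth_\lambda$ is a cardinal in $C^{(n-1)}$ (if $\Gamma=\Pi_n$) or in
$C^{(n+1)}$ (if $\Gamma=\Sigma_{n+1}$). It is \emph{parametric} if
$j(\crit{j})=\alpha$.

An infinite cardinal $\kappa<\lambda$ is \emph{(parametrically) $\Gamma$-exact
for $\lambda$} if each element of $V_{\lambda+1}$ lies in the range of a
(parametric) $\Gamma$-embedding from $\kappa$ to $\lambda$.
\end{definition}

Thus (parametric) $\Pi_n$-exactness is literally weak (parametric)
$n$-exactness. Also, (parametric) $\Sigma_{n+1}$-exactness is (parametric)
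$n$-exactness. Indeed, the $\Sigma_{n+1}$-models at $\kappa$ are the transitive
collapses of the sets $X$ in Definition \ref{def:exact}(ii), and replacing $X$
by its collapse changes neither the range of $j$ nor its values on $\kappa+1$.

\begin{lemma}\label{lem:models}
\leavevmode
\begin{enumerate}
\item ``$M$ is a $\Gamma$-model at $\alpha$'' is a $\Gamma$-statement.
\item A $\Gamma$-model at $\alpha$ is a $\Gamma$-model at every
$\delta\leq\alpha$.
\item If $M$ is a $\Gamma$-model at $\alpha$, then $\Gamma$-statements about
elements of $M\cap V_{\alpha+1}$ that hold in $M$ hold in $V$.
\item If $\theta\in C^{(n+1)}$ and
$V_\lambda\cup\{\lambda\}\subseteq X\prec V_\theta$, then the transitive
collapse of $X$ is a $\Gamma$-model at $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definability facts above, and (ii) is immediate. For
$\Pi_n$, part (iii) is the definition. For $\Sigma_{n+1}$, let $k:M\to V_\eta$
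be as in Definition \ref{def:model}. If $a\in M\cap V_{\alpha+1}$, then
$k(a)\subseteq V_\alpha$, and so $k(a)=a$ because $k$ fixes $V_\alpha$
pointwise. Now use that $\Sigma_{n+1}$-statements pass from $V_\eta$ up to $V$.
In (iv), the inverse of the collapse shows that we have a $\Sigma_{n+1}$-model
at $\lambda$, which by (iii) is also a $\Pi_n$-model at $\lambda$.
\end{proof}

\begin{lemma}\label{lem:inacc}
If $j:M\to H_\theta$ is a $\Gamma$-embedding from $\alpha$ to $\lambda$ and
$\mu=\crit{j}<\alpha$, then $j(\mu)$ is inaccessible.
\end{lemma}

\begin{proof}
By elementarity, $\alpha$ and $\mu$ are limit ordinals and $\mu>\omega$. Let
$\gamma<\mu$ and $h:V_\gamma\to\mu$. Then $h\in V_\alpha\subseteq M$, and
$j(h)=h$ because $j$ fixes $V_\mu$ pointwise. So $j(h)$ is bounded in $j(\mu)$,
and therefore $h$ is bounded in $\mu$. Hence $\mu$ is inaccessible. This
$\Pi_1$-property passes down to $M$, holds of $j(\mu)$ in $H_\theta$, and passes
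up to $V$.
\end{proof}

\section{From exactness to reflection}

A structure whose rank is a limit ordinal $\alpha$ is coded by a subset of
$V_\alpha$, namely the tagged union of its domain, its relations, and the graphs
of its functions and constants. Coding and decoding are $\Delta_1$ and absolute
for admissible sets. So a $\Gamma$-statement about a structure is also a
$\Gamma$-statement about its code.

\begin{proposition}\label{prop:easy}
If $\kappa$ is $\Gamma$-exact for $\lambda$, then
$\Gamma$-$\ESR(\kappa,\lambda)$ holds. If $\kappa$ is parametrically
$\Gamma$-exact for $\lambda$, then $\kappa$ is inaccessible and
$\Gamma(V_\kappa)$-$\ESR(\kappa,\lambda)$ holds.
\end{proposition}

\begin{proof}
Let $\Ce$ be a class of structures defined by a $\Gamma$-formula
$\varphi(\cdot,z)$, where $z=\varnothing$ in the first case and $z\in V_\kappa$
in the second. Let $B\in\Ce$ have rank $\lambda$. The pair $\langle B,z\rangle$
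is coded by a subset of $V_\lambda$, so there is a $\Gamma$-embedding
$j:M\to H_\theta$ from $\kappa$ to $\lambda$, parametric in the second case,
with $B,z\in\ran{j}$. We have $j(z)=z$: in the second case, the preimage of $z$
has rank below $\crit{j}$ and is therefore fixed.

Write $B=j(A)$. Then $A$ is a structure of rank $\kappa$, and $j$ embeds it
elementarily into $B$. By the correctness of $H_\theta$, the statement
$\varphi(B,z)$ holds in $H_\theta$, and so $\varphi(A,z)$ holds in $M$. Lemma
\ref{lem:models}(iii), applied to $z$ and the code of $A$, gives $A\in\Ce$.

Finally, a parametric embedding from $\kappa$ to $\lambda$ has critical point
below $\kappa$, so Lemma \ref{lem:inacc} shows that $\kappa$ is inaccessible in
the second case.
\end{proof}

\section{From reflection to exactness}

Throughout this section, $\kappa<\lambda$ are infinite cardinals, and we assume
one of the following:
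\begin{itemize}
\item[(a)] $\Gamma$-$\ESR(\kappa,\lambda)$ holds.
\item[(b)] $\kappa$ is regular and $\Gamma^{ic}$-$\ESR(\kappa,\lambda)$ holds.
\end{itemize}
Let $I$ be the set of pairs $\langle\delta,\rho\rangle$ of infinite cardinals
with $\delta\leq\kappa$ and $\delta<\rho\leq\lambda$.

\begin{lemma}\label{lem:one}
For every set $p$, there are $\langle\delta,\rho\rangle\in I$ and a parametric
$\Gamma$-embedding from $\delta$ to $\rho$ with $p$ in its range.
\end{lemma}

\begin{proof}
Let $\Ce$ consist of all isomorphic copies of structures
$$\langle M,\in,\alpha,a,f\rangle,$$
where $M$ is a $\Gamma$-model at $\alpha$, $a\in M$, and $f:M\to V_\alpha$ is
injective. Here $\alpha$ and $a$ interpret constant symbols and $f$ interprets a
function symbol. Let $\Ce^*$ consist of those copies whose rank equals the
corresponding $\alpha$. A structure lies in $\Ce$ exactly when its binary
relation is well-founded and extensional and its transitive collapse has the
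displayed form. Since well-foundedness, the collapse and the rank function are
$\Delta_1$, Lemma \ref{lem:models}(i) shows that $\Ce$ and $\Ce^*$ are
$\Gamma$-definable without parameters.

Choose $\theta\in C^{(n+1)}$ with $\lambda,p\in V_\theta$, an elementary
submodel $X$ of $V_\theta$ of size $|V_\lambda|$ with
$V_\lambda\cup\{\lambda,\langle\kappa,p\rangle\}\subseteq X$, and a bijection
$g:X\to V_\lambda$. By Lemma \ref{lem:models}(iv), the structure
$$\langle X,\in,\lambda,\langle\kappa,p\rangle,g\rangle$$
is in $\Ce$, and its copy $B$ with domain $V_\lambda$ is in $\Ce^*$. Apply
reflection to $B$, using $\Ce^*$ in case (a) and $\Ce$ in case (b). This gives a
structure $A$ of rank $\kappa$ in the respective class that embeds elementarily
into $B$. Collapsing $A$, we obtain a $\Gamma$-model $M$ at some $\alpha$, with
$|M|=|V_\alpha|$, and an elementary embedding
$$j:M\to V_\theta=H_\theta\qquad\text{with}\qquad
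j(\alpha)=\lambda\quad\text{and}\quad\kappa,p\in\ran{j}.$$
In case (a), we have $\alpha=\kappa$. In case (b), the domain of $A$ has size
$|V_\alpha|$ and regular rank $\kappa$, so
$\kappa\leq|V_\alpha|\leq|V_\kappa|$. In both cases,
$$\alpha\leq\kappa\leq|V_\alpha|.$$

Write $\kappa=j(\bar\kappa)$. From $\kappa<\lambda$ we get
$\bar\kappa<\alpha\leq\kappa$, so $j$ moves $\bar\kappa$ and
$\crit{j}\leq\bar\kappa<\alpha$. Put $\delta=j(\crit{j})\leq\kappa$. By Lemma
\ref{lem:inacc}, $\delta$ is inaccessible, and therefore $\delta\leq|V_\alpha|$
implies $\delta\leq\alpha$. So $M$ is a $\Gamma$-model at $\delta$ by Lemma
\ref{lem:models}(ii), and $\rho=j(\delta)$ is a cardinal with
$\delta<\rho\leq\lambda$. Thus $j$ is a parametric $\Gamma$-embedding from
$\delta$ to $\rho$.
\end{proof}

It remains to make the pair $\langle\delta,\rho\rangle$ independent of $p$.

\begin{theorem}\label{thm:press}
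There is $\langle\delta,\rho\rangle\in I$ such that $\delta$ is parametrically
$\Gamma$-exact for $\rho$.
\end{theorem}

\begin{proof}
If not, choose for each $\langle\delta,\rho\rangle\in I$ a set
$F(\delta,\rho)\in V_{\rho+1}$ that is not in the range of any parametric
$\Gamma$-embedding from $\delta$ to $\rho$. Lemma \ref{lem:one}, with $p=F$,
gives a pair $\langle\delta,\rho\rangle\in I$ and a parametric
$\Gamma$-embedding $j:M\to H_\theta$ from $\delta$ to $\rho$ with
$F\in\ran{j}$. The range of $j$ is an elementary submodel of $H_\theta$
containing $F$, $\delta=j(\crit{j})$ and $\rho=j(\delta)$. So it contains
$F(\delta,\rho)$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorems \ref{thm:Pi} and \ref{thm:Sigma}]
Consider the following properties of an infinite cardinal $\kappa$:
\begin{enumerate}
\item $\kappa$ is regular and $\Gamma^{ic}$-$\ESR(\kappa)$ holds.
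\item $\Gamma$-$\ESR(\kappa)$ holds.
\item $\Gamma(V_\kappa)$-$\ESR(\kappa)$ holds.
\item $\kappa$ is $\Gamma$-exact for some $\lambda>\kappa$.
\item $\kappa$ is parametrically $\Gamma$-exact for some $\lambda>\kappa$.
\end{enumerate}
By Proposition \ref{prop:easy}, (v) implies all the others, and each of (iii)
and (iv) implies (ii). By Theorem \ref{thm:press}, if $\kappa$ satisfies (i) or
(ii), then some $\delta\leq\kappa$ satisfies (v). Hence either none of the five
properties has an instance, or they all have the same least instance. For
$\Gamma=\Pi_n$ this is Theorem \ref{thm:Pi}. For $\Gamma=\Sigma_{n+1}$, the
properties (ii)--(v) give Theorem \ref{thm:Sigma}.
\end{proof}

\section{Concluding remarks}

The proof gives slightly more than was stated. First, the property ``$\kappa$ is
regular and $\Sigma_{n+1}^{ic}$-$\ESR(\kappa)$ holds'' can be added to the list
in Theorem \ref{thm:Sigma}. Second, Proposition \ref{prop:easy} keeps $\lambda$
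fixed and Theorem \ref{thm:press} does not increase it. So, at their common
least instance $\kappa$, the five properties also have the same least
witness $\lambda$.

The pressing-down step works because the pair $\langle\delta,\rho\rangle$ is
automatically in the range of $j$. An infinite sequence of elements of that
range need not belong to it. This is the obstacle noted after
\cite[Theorem 9.8]{BL}, and our argument does not settle
\cite[Question 10.4]{BL}, which asks for the corresponding result for sequences
of length $\omega$.

\begin{thebibliography}{10}

\bibitem{ABL}
J.~P. Aguilera, J.~Bagaria and P.~L\"ucke,
\emph{Large cardinals, structural reflection, and the HOD Conjecture},
preprint, 2024, arXiv:2411.11568.

\bibitem{Ba:CC}
J.~Bagaria, \emph{$C^{(n)}$-cardinals},
Arch. Math. Logic \textbf{51} (2012), 213--240.

\bibitem{BagariaRefl}
J.~Bagaria, \emph{Large cardinals as principles of structural reflection},
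Bull. Symb. Log. \textbf{29} (2023), 19--70.

\bibitem{BCMR}
J.~Bagaria, C.~Casacuberta, A.~R.~D. Mathias and J.~Rosick\'y,
\emph{Definable orthogonality classes in accessible categories are small},
J. Eur. Math. Soc. \textbf{17} (2015), 549--589.

\bibitem{BL}
J.~Bagaria and P.~L\"ucke, \emph{Huge reflection},
Ann. Pure Appl. Logic \textbf{174} (2023), Paper No.~103171.
Corrected version: arXiv:2106.01462.

\bibitem{HLN}
P.~Holy, P.~L\"ucke and A.~Njegomir,
\emph{Small embedding characterizations for large cardinals},
Ann. Pure Appl. Logic \textbf{170} (2019), 251--271.
Section numbers refer to arXiv:1708.06103.

\bibitem{Hou}
N.-C. Hou, \emph{Higher structural reflection and very large cardinals},
Master's thesis, Universitat de Barcelona, 2024.

\bibitem{Jech}
T.~Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

\bibitem{Kan}
A.~Kanamori, \emph{The higher infinite}, second edition, Springer, 2003.

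\bibitem{Mag}
M.~Magidor,
\emph{On the role of supercompact and extendible cardinals in logic},
Israel J. Math. \textbf{10} (1971), 147--157.

\end{thebibliography}

\end{document}
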